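# Cocartesian Cells and Oriented Simplices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gepner and Heine characterize fibrations of $(\infty,\infty)$-categories in three ways: by lifts of cells, by fillers of oriented and antioriented simplices, and by recursion on morphism categories. We give a short proof of this theorem, for $k$-fibrations with $1\le k\le\infty$ and for maps between them, without assuming univalence. The proof rests on one identity for the composite of two oplax squares. This identity shows that a cell of the oplax arrow category is cocartesian as soon as its three components are.

## 1. Introduction

**1.1 Fibrations.** A Serre fibration can be recognized by lifting disks, cubes or simplices. The choice is immaterial, because these shapes are homeomorphic. In higher category theory the shapes are directed, and they are no longer equivalent. A disk has one generating cell to be lifted, whereas an oriented simplex has many, in several dimensions. The first main theorem of Gepner and Heine [GH1] says that disks and simplices still define the same fibrations, provided that simplices of both orientations are used. The purpose of this paper is to give a simpler proof of that theorem.

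**1.2 Arrows and slices.** A simplex is an iterated cone, so a question about simplices in $\mathcal C$ is a question about slices of $\mathcal C$. Slices are fibers of the oplax arrow category. A cell $x$ of the arrow category has two ends $x^0,x^1$ and a principal cell $\widehat x$ of one dimension higher. For a morphism $f$ of the arrow category one has

$$\widehat{y\circ_0 f}\simeq(\widehat y\circ_0 f^0)\circ_1(s_1y^1\circ_0\widehat f).$$

Precomposition with $f$ is therefore triangular: it precomposes the ends with $f^0$ and $f^1$, and then precomposes the principal cell with $f^0$ and a whiskering of $\widehat f$. If these cells are cocartesian, each step can be undone uniquely over the base. This is the only point where we have to verify the universal property of a cocartesian morphism in an arrow category or a slice.

**1.3 Main results.** The terms below are recalled in Definitions 3.1.1, 3.1.3 and 3.3.1.

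**Theorem 1.3.1** (Theorem 3.3.4). *Let $1\le k\le\infty$. For a functor of $\infty$-categories $\phi:\mathcal C\to\mathcal D$, the following are equivalent.*

1. *$\phi$ is a $k$-anticocartesian fibration: for $1\le n\le k$, every $n$-cell of $\mathcal D$ has a cocartesian lift with any prescribed lift of its source.*
2. *For $1\le n\le k$, every commutative square from either of the inclusions*
$$\{0\}\star\mathbf\Delta^{n-2}\to\mathbf\Delta^1\star\mathbf\Delta^{n-2},\qquad(\mathbf\Delta^{n-2})^{\rm co}\,\bar\star\,\{0\}\to(\mathbf\Delta^{n-2})^{\rm co}\,\bar\star\,(\mathbf\Delta^1)^{\rm co}$$
*to $\phi$ has a filler which is a cocartesian oriented, respectively antioriented, $n$-simplex.*
3. *$\phi$ is a $1$-anticocartesian fibration, every $\phi_{X,Y}$ is a $(k-1)$-anticocartesian fibration, and all morphisms $X'\to X$ and $Y\to Y'$ of $\mathcal C$ induce maps $\phi_{X,Y}\to\phi_{X',Y'}$ of such fibrations.*

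*Moreover, a commutative square between two $k$-anticocartesian fibrations is a map of such fibrations if and only if it preserves cocartesian oriented and antioriented simplices of dimension at most $k$. Preserving those of one orientation is enough.*

Apart from its last sentence, this is [GH1, Theorem 4.4.3 and Proposition 3.2.12]. The version for a cartesian fibration $p$, stated as [GH1, Theorem 1.7.1], is the case $k=\infty$ and $\phi=p^{\rm op}$. Since $(-)^{\rm op}$ reverses the cells of odd dimension, the prescribed face in (1) is then the target in odd dimensions and the source in even dimensions, as in the definition of cartesian fibration in [GH1, §3.2].

The central step requires no lifts to exist.

**Theorem 1.3.2** (Theorem 3.2.1). *Let $\phi$ be any functor. A cell of the oplax arrow category is cocartesian if its two ends and its principal cell are $\phi$-cocartesian.*

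**1.4 Relation to other work.** The proof in [GH1] first shows that oriented pullbacks are bifibrations (Theorem 4.1.5 there). It combines this with a fiberwise criterion for equivalences (Proposition 3.3.2) to show that fibrations are stable under oriented pullback. That argument is an induction which also has to carry functoriality in lax squares (Theorem 4.2.3). We keep two ideas from [GH1]: the reduction from simplices to slices, and the description of cocartesian squares by their three components. We use none of the three results just named. Stability under oriented pullback comes out as a by-product (Corollary 3.2.4).

Our proof of $(2)\Rightarrow(1)$ is also different. In [GH1] the inductive hypothesis is applied to slices and coslices. That step appears to need a further argument, because (2) gives the slices only oriented fillers and the coslices only antioriented ones. Proposition 3.3.3 treats one orientation at a time.

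The recursive condition (3) is the approach of Nuiten [N]. Loubaton [L, Theorem 3.2.2.24] characterizes fibrations in the setting of marked $(\infty,\omega)$-categories, and Gagna, Harpaz and Lanari [GHL] lift lax transformations in dimension two. We know of no proof of the characterization by simplices other than that of [GH1]. For strict categories, the identity in §1.2 is one of the usual axioms for oplax transformations; see [AM, Appendix B]. Checking such identities in strict universal examples is a method used in [C2] and [L].

The results we quote are Theorem 2.1.2, Proposition 2.2.3 and the join formula of §2.3. None of them involves fibrations.

**1.5 Notation and terminology.**

1. An *$\infty$-category* is a weak $(\infty,\infty)$-category, not necessarily univalent. The strict ones form a full subcategory of $\infty\mathrm{Cat}$ with discrete mapping spaces.
2. We write $S$ for suspension, $\mathbb D^n$ for the $n$-disk and $\partial\mathbb D^n$ for its boundary, with $\partial\mathbb D^0=\emptyset$. A *sphere* in $\mathcal C$ is a functor $\sigma:\partial\mathbb D^n\to\mathcal C$, and $\mathcal C(\sigma)$ is the space of $n$-cells with boundary $\sigma$.
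3. We write $y\circ_jx$ for the composite along a $j$-cell, with $x$ first, and $s_1x,t_1x$ for the $1$-dimensional source and target. For an $m$-cell $x$ and a $j$-cell $w$ with $1\le j<m$, we call $w\circ_{j-1}x$ a *postwhiskering* and $x\circ_{j-1}w$ a *prewhiskering* of $x$.
4. An $m$-cell with $m\geq1$ is a morphism of an $(m-1)$-fold iterated morphism category. It is an *isomorphism* if it has a two-sided inverse there.
5. A *map* $\phi\to\psi$ between functors is a commutative square. We write $\phi_{X,Y}:\mathrm{Mor}_{\mathcal C}(X,Y)\to\mathrm{Mor}_{\mathcal D}(\phi X,\phi Y)$ for the induced functor.
6. We write $\boxtimes$ for the Gray tensor product, $\star$ for the join and $K\,\bar\star\,L=(K^{\rm co}\star L^{\rm co})^{\rm co}$ for the antijoin. The oriented simplices are $\mathbf\Delta^{-1}=\emptyset$ and $\mathbf\Delta^n=\mathbf\Delta^{n-1}\star\mathbb D^0$. Dimensions of cells are always finite, and $\infty-1=\infty$.

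## 2. Higher categories

### 2.1 Cells and Steiner $\infty$-categories

**Lemma 2.1.1.** *A functor $G:\mathcal C\to\mathcal D$ is an equivalence if and only if $\mathcal C(\sigma)\to\mathcal D(G\sigma)$ is an equivalence for every sphere $\sigma$ in $\mathcal C$.*

*Proof.* Necessity is clear. Conversely, suppose that $\mathrm{Map}(\mathbb D^j,G)$ is an equivalence for $j<n$. Then so is $\mathrm{Map}(\partial\mathbb D^n,G)$, since $\partial\mathbb D^n$ is a finite colimit of such disks. By hypothesis $\mathrm{Map}(\mathbb D^n,G)$ is a fiberwise equivalence over this map, hence an equivalence. The disks detect equivalences. ∎

We recall the part of Steiner's theory [S, AM] that we need. A strong Steiner complex $K$ is an augmented chain complex with a unital, strongly loop-free basis. It determines a strict $\infty$-category $\nu K$. An $m$-cell of $\nu K$ is a *table* $z=(z_r^-,z_r^+)_{r\ge0}$ of nonnegative combinations of basis elements of degree $r$, such that

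- $z_r^\pm=0$ for $r>m$;
- $dz_{r+1}^\pm=z_r^+-z_r^-$;
- $z_0^\pm$ has augmentation $1$.

The table of $y\circ_jx$ is the sum of the two tables in degrees above $j$. It is $(x_j^-,y_j^+)$ in degree $j$, and agrees with both tables in lower degrees. Each basis element determines a cell, its *atom*. The objects of Joyal's category $\Theta$ are of the form $\nu K$. Strong Steiner complexes are closed under tensor product and join, and these compute the strict Gray product and the strict join.

The following is [C1, Theorems B and C] for (1), and follows from [C2, GH3] for (2).

**Theorem 2.1.2.**

1. *Let $K$ be a finite strong Steiner complex and $L$ a subcomplex omitting exactly one basis element, of degree $n$. Its atom exhibits $\nu K$ as the pushout $\nu L\amalg_{\partial\mathbb D^n}\mathbb D^n$ in $\infty\mathrm{Cat}$. Hence the union of two subcomplexes is the pushout over their intersection.*
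2. *For $\theta\in\Theta$, the $\infty$-categories $\theta\boxtimes\mathbb D^1$, $\theta\star\mathbb D^0$ and $\mathbb D^0\star\theta$ agree, naturally in $\theta$, with their strict versions.*

Part (1) is proved in [C1] without univalence. Part (2) holds for cubes and oriented simplices by the construction of $\boxtimes$ and $\star$. It passes to $\theta$ because $\theta$ is a retract of a cube and of an oriented simplex [GH3].

The objects $\partial\mathbb D^n$ and $\mathbb D^1\vee\partial\mathbb D^n$ are iterated unions of disks, and $-\boxtimes\mathbb D^1$ preserves pushouts. So the theorem also identifies their cylinders with the evident subcomplexes of $\mathbb D^n\boxtimes\mathbb D^1$ and $(\mathbb D^1\vee\mathbb D^n)\boxtimes\mathbb D^1$.

### 2.2 Oplax arrows

**Notation 2.2.1.** Let $\mathrm{Ar}(\mathcal C)=\mathrm{Fun}^{\rm oplax}(\mathbb D^1,\mathcal C)$, so that an $m$-cell $x$ of $\mathrm{Ar}(\mathcal C)$ is a functor $\mathbb D^m\boxtimes\mathbb D^1\to\mathcal C$. Its *ends* $x^0,x^1$ are its restrictions to $\mathbb D^m\boxtimes\{0\}$ and $\mathbb D^m\boxtimes\{1\}$. Its *principal cell* $\widehat x$ is the image of the unique nonidentity $(m+1)$-cell of $\mathbb D^m\boxtimes\mathbb D^1$, the top atom.

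An object is thus an arrow $a:a^0\to a^1$, and a morphism $x:a\to b$ is a square

$$\widehat x:\ x^1\circ_0a\Longrightarrow b\circ_0x^0 .$$

The principal cell of an identity $m$-cell is an identity, since $\mathbb D^{m-1}\boxtimes\mathbb D^1$ has dimension $m$.

Let $I$ be the complex of $\mathbb D^1$, with basis $0,1,e$. Put $[-]=0$ and $[+]=1$. By the formula for atoms in a tensor product [S], the principal cell of the cylinder on a cell $z$ of $\nu K$ is the following table in $K\otimes I$, where $z_{-1}^\pm=0$:

$$\widehat z_r^{\,\epsilon}=z_r^\epsilon\otimes[(-1)^r\epsilon]+z_{r-1}^\epsilon\otimes e.\tag{2.1}$$

**Remark 2.2.2.** By Theorem 2.1.2, $\mathbb D^n\boxtimes\mathbb D^1$ is obtained from the union of $\partial\mathbb D^n\boxtimes\mathbb D^1$ and $\mathbb D^n\boxtimes\partial\mathbb D^1$ by attaching the top atom. Let $\sigma$ be a sphere in $\mathrm{Ar}(\mathcal C)$. It follows that $y\mapsto\widehat y$ identifies the fiber of

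$$\mathrm{Ar}(\mathcal C)(\sigma)\to\mathcal C(\sigma^0)\times\mathcal C(\sigma^1)$$

over $(y^0,y^1)$ with $\mathcal C(\widehat\sigma)$, for a sphere $\widehat\sigma$ determined by $\sigma$, $y^0$ and $y^1$.

The following is the formula for the Gray cylinder of a suspension [L, Chapter 2], in the form given in [GH2, Proposition 3.8.12].

**Proposition 2.2.3.** *Let $a,b\in\mathrm{Ar}(\mathcal C)$ and $\mathcal M=\mathrm{Mor}_{\mathcal C}(a^0,b^1)$. There is a natural equivalence*

$$\mathrm{Mor}_{\mathrm{Ar}(\mathcal C)}(a,b)\simeq\mathrm{Mor}_{\mathcal C}(a^1,b^1)\times_{\mathcal M}\mathrm{Ar}(\mathcal M)\times_{\mathcal M}\mathrm{Mor}_{\mathcal C}(a^0,b^0).$$

*It sends $x$ to $(x^1,\widetilde x,x^0)$, where $\widetilde x$ has ends $x^1\circ_0a$ and $b\circ_0x^0$, and principal cell $\widehat x$.*

**Lemma 2.2.4.** *Let $x,y$ be $\circ_0$-composable cells of $\mathrm{Ar}(\mathcal C)$, of dimensions $m,n\ge1$. Then*

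$$\widehat{y\circ_0x}\simeq(\widehat y\circ_0t_1x^0)\circ_1(s_1y^1\circ_0\widehat x).\tag{2.2}$$

*Proof.* It suffices to treat the universal case $\mathcal C=(\mathbb D^m\vee\mathbb D^n)\boxtimes\mathbb D^1$. This is strict, so we compare tables using (2.1).

The $1$-source of the first factor and the $1$-target of the second are both $y_1^-\otimes1+y_0^-\otimes e+x_1^+\otimes0$, so the right side is defined. In degrees $r\ge2$ both sides have entries $\widehat y_r^{\,\pm}+\widehat x_r^{\,\pm}$. In degree $1$ both have entries

$$(y_1^-+x_1^-)\otimes1+x_0^-\otimes e\qquad\text{and}\qquad(y_1^++x_1^+)\otimes0+y_0^+\otimes e.$$

In degree $0$ both have entries $x_0^-\otimes0$ and $y_0^+\otimes1$. ∎

### 2.3 Slices

The join formula of [GH3] is a natural equivalence

$$K\star L\simeq(K\boxtimes\mathbb D^1\boxtimes L)\amalg_{K\boxtimes\partial\mathbb D^1\boxtimes L}(K\amalg L).$$

Hence $K\star\mathbb D^0$ is $K\boxtimes\mathbb D^1$ with the end $1$ collapsed to a point. Since $(-)^{\rm co}$ reverses the order of $\boxtimes$, the antijoin $\mathbb D^0\,\bar\star\,K$ is $K\boxtimes\mathbb D^1$ with the end $0$ collapsed. The oplax slice $\mathcal C_{//X}$ and coslice $\mathcal C_{X//}$ are therefore the fibers over $X$ of the two end functors $\mathrm{Ar}(\mathcal C)\to\mathcal C$.

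**Notation 2.3.1.** We treat the two orientations together. Whenever the following terms are used, one column is fixed.

| | oriented | antioriented |
|---|---|---|
| cone on $K$ | $K\star\mathbb D^0$ | $\mathbb D^0\,\bar\star\,K$ |
| slice $\mathcal C_{\langle X\rangle}$ | $\mathcal C_{//X}$ | $\mathcal C_{X//}$ |
| projection $\pi:\mathcal C_{\langle X\rangle}\to\mathcal C$ | $x\mapsto x^0$ | $x\mapsto x^1$ |
| $\mathcal C_{\langle A,X\rangle}$ | $\mathrm{Mor}_{\mathcal C}(A,X)$ | $\mathrm{Mor}_{\mathcal C}(X,A)$ |
| outer whiskering | postwhiskering | prewhiskering |
| outer morphism $g$ at $X$ | $X\to X'$ | $X'\to X$ |

An outer morphism $g$ induces a functor $g_!:\mathcal C_{\langle X\rangle}\to\mathcal C_{\langle X'\rangle}$ over $\mathcal C$. It pastes a cone with the constant cylinder on $g$, using the long edge $\mathbb D^1\to\mathbb D^1\vee\mathbb D^1$. This construction is natural in $(\mathcal C,g)$, and $\mathrm{id}_!\simeq\mathrm{id}$. A functor $\phi$ induces functors $\phi_{\langle X\rangle}$ and $\phi_{\langle A,X\rangle}$.

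**Lemma 2.3.2.**

1. *The fiber of $\pi$ over $A$ is $\mathcal C_{\langle A,X\rangle}$. The inclusion $\iota$ of the fiber satisfies $\widehat{\iota y}\simeq y$.*
2. *For a cell $x$ of $\mathcal C_{\langle X\rangle}$ of positive dimension, $\widehat{g_!x}$ is the outer whiskering of $\widehat x$ by $g$.*

*Proof.* (1) For $\theta\in\Theta$ there is a natural strict map $\theta\boxtimes\mathbb D^1\to S(\theta)$ collapsing both ends. These maps define a functor from $\mathcal C_{\langle A,X\rangle}$ to the fiber, with $\widehat{\iota y}\simeq y$. It is an equivalence by Remark 2.2.2 and Lemma 2.1.1.

(2) The universal case is the cone on a disk with an edge $g$ attached at its apex. This is strict by Theorem 2.1.2. The table of $\widehat{g_!x}$ is obtained from (2.1) by replacing $e$ with $e+e'$, where $e'$ is the edge of the constant cylinder. A chain $z_r^\epsilon\otimes e'$ is sent to $g$ if $r=0$ and to $0$ otherwise. So $g$ is added to both entries of $\widehat x$ in degree $1$, and higher entries are unchanged. This is the table of the whiskering. ∎

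## 3. Fibrations of $\infty$-categories

### 3.1 Cocartesian cells

Let $\phi:\mathcal C\to\mathcal D$ be a functor. The notions of cocartesian cell and of fibration below are those of [GH1, §3.2].

**Definition 3.1.1.** A morphism $f:X\to Y$ of $\mathcal C$ is *cocartesian* if, for all $Z$, the functor

$$\mathrm{Mor}_{\mathcal C}(Y,Z)\to\mathrm{Mor}_{\mathcal C}(X,Z)\times_{\mathrm{Mor}_{\mathcal D}(\phi X,\phi Z)}\mathrm{Mor}_{\mathcal D}(\phi Y,\phi Z)$$

is an equivalence. An $m$-cell $x$ with $m\ge2$, running from $X$ to $Y$, is *cocartesian* if for all $f:X'\to X$ and $g:Y\to Y'$ the cell $g\circ_0x\circ_0f$ is a $\phi_{X',Y'}$-cocartesian $(m-1)$-cell.

We call an $m$-cell *hom-cocartesian* if it is a cocartesian morphism for the induced functor of $(m-1)$-fold iterated morphism categories.

**Remark 3.1.2.** Unwinding the recursion, an $m$-cell is cocartesian if and only if it is hom-cocartesian after any successive two-sided whiskering by cells of dimensions $1,\dots,m-1$. In particular, cocartesian cells are hom-cocartesian. The converse holds in dimension $m$ if the hom-cocartesian $m$-cells are closed under pre- and postwhiskering.

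By Lemma 2.1.1, a $j$-cell $w$ is hom-cocartesian if and only if the square of spaces

$$\begin{array}{ccc}\mathcal C(\sigma)&\xrightarrow{\ -\circ_{j-1}w\ }&\mathcal C(\sigma\circ_{j-1}w)\\ \downarrow&&\downarrow\\ \mathcal D(\phi\sigma)&\longrightarrow&\mathcal D(\phi\sigma\circ_{j-1}\phi w)\end{array}\tag{3.1}$$

is a pullback for every $n\ge j$ and every $\sigma:\partial\mathbb D^n\to\mathcal C$ whose $(j-1)$-source is the target of $w$.

**Definition 3.1.3.** For $m\ge1$, an *$m$-problem* for $\phi$ is a commutative square from the source inclusion $\mathbb D^{m-1}\to\mathbb D^m$ to $\phi$. It consists of an $m$-cell of $\mathcal D$, its *base*, and a lift of the source of that cell. A *solution* is a filler of the square.

The functor $\phi$ is a *$k$-anticocartesian fibration*, or briefly a *$k$-fibration*, if every $m$-problem with $m\le k$ has a cocartesian solution. A *map of $k$-fibrations* is a map which preserves cocartesian cells of dimension at most $k$.

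**Lemma 3.1.4.**

1. *Isomorphisms are cocartesian. Cocartesian $m$-cells are closed under whiskering. Cocartesian and hom-cocartesian $m$-cells are each closed under $\circ_{m-1}$.*
2. *Let $x,x'$ be hom-cocartesian solutions of one $m$-problem. Then $x'\simeq u\circ_{m-1}x$ as solutions, for an isomorphism $u$ lying over an identity. Hence any map $\phi\to\psi$ that sends $x$ to a cocartesian, or hom-cocartesian, cell does the same to $x'$.*
3. *Let $\phi$ be the limit of a diagram of functors $\phi_i$. A cell is cocartesian, or hom-cocartesian, if all its projections are.*

*Proof.* (1) For $m=1$, composition with an isomorphism is an equivalence, and pullback squares paste. This also covers hom-cocartesian cells in all dimensions. Closure under whiskering by $1$-cells follows from associativity. The remaining assertions follow by induction on $m$, because the functors $g\circ_0-\circ_0f$ preserve isomorphisms, composites and whiskerings.

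(2) Pass to the iterated morphism category, so that $m=1$. The universal properties give $u,u'$ over the identity with $ux\simeq x'$ and $u'x'\simeq x$ as solutions. By uniqueness of such factorizations, $u'u$ and $uu'$ are identities. The last assertion follows from (1).

(3) Morphism categories commute with limits, limits of pullback squares are pullbacks, and the projections preserve whiskerings. ∎

By (2), the hom-cocartesian cells of a $k$-fibration of dimension at most $k$ are cocartesian. Also by (2), a map between $k$-fibrations is a map of $k$-fibrations as soon as, for each problem of dimension at most $k$, it sends one cocartesian solution to a cocartesian cell.

### 3.2 Fibrations are stable under slicing

**Theorem 3.2.1.** *Let $\phi$ be any functor and $x$ an $m$-cell of $\mathrm{Ar}(\mathcal C)$, with $m\ge1$. If $x^0$, $x^1$ and $\widehat x$ are $\phi$-cocartesian, then $x$ is $\mathrm{Ar}(\phi)$-cocartesian.*

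*Proof.* We use induction on $m$, for all functors at once.

Let $m=1$, and write $f:a\to b$ for $x$. Fix $n\ge1$ and a sphere $\sigma:\partial\mathbb D^n\to\mathrm{Ar}(\mathcal C)$ with $0$-source $b$. We must show that the square (3.1) for $\mathrm{Ar}(\phi)$, $f$ and $\sigma$ is a pullback. Taking ends maps it to the product of the squares (3.1) for $f^0$ and $f^1$, which are pullbacks. So it suffices to consider the square of fibers over a point $(y^0,y^1)\in\mathcal C(\sigma^0)\times\mathcal C(\sigma^1)$.

By Remark 2.2.2 and (2.2), the top map of this square of fibers is the composite

$$\mathcal C(\widehat\sigma)\xrightarrow{\ -\circ_0f^0\ }\mathcal C(\widehat\sigma\circ_0f^0)\xrightarrow{\ -\circ_1w\ }\mathcal C\big((\widehat\sigma\circ_0f^0)\circ_1w\big),\qquad w=s_1y^1\circ_0\widehat f,$$

and the bottom map is the corresponding composite for $\mathcal D$.

This identification holds for maps of spaces, compatibly with $\phi$, for the following reason. Let $T=(\mathbb D^1\vee\mathbb D^n)\boxtimes\mathbb D^1$, and let $R\subset T$ be the subcomplex omitting the atom $\widehat y$, where $y$ is the top cell of $\mathbb D^n$. The data $(f,\sigma,y^0,y^1)$ amount to a functor $R\to\mathcal C$, and the fiber $\mathcal C(\widehat\sigma)$ is the space of its extensions to $T$. Both maps being compared are restrictions along maps of pairs $(\mathbb D^{n+1},\partial\mathbb D^{n+1})\to(T,R)$. Since $R\to T$ is an injection of strict $\infty$-categories, such a map of pairs is determined by its $(n+1)$-cell in $T$. The two cells are equal by (2.2).

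The morphism $f^0$ is cocartesian by assumption. The $2$-cell $w$ is cocartesian because it is a whiskering of $\widehat f$. The square of fibers is thus pasted from two pullbacks of the form (3.1), which settles $m=1$.

Let $m\ge2$. Whiskering $x$ by a $1$-cell whiskers its ends. By (2.2), it replaces $\widehat x$ with an iterated whiskering of $\widehat x$. So the hypothesis on $x$ is preserved by whiskering with $1$-cells. It therefore suffices to show that any $x$ satisfying the hypothesis, running from $a$ to $b$, is an $\mathrm{Ar}(\phi)_{a,b}$-cocartesian $(m-1)$-cell.

By Proposition 2.2.3, the functor $\mathrm{Ar}(\phi)_{a,b}$ is the limit of

$$\phi_{a^1,b^1}\to\phi_{a^0,b^1}\leftarrow\mathrm{Ar}(\phi_{a^0,b^1})\to\phi_{a^0,b^1}\leftarrow\phi_{a^0,b^0}.$$

The five projections of $x$ are $x^1$, $x^1\circ_0a$, $\widetilde x$, $b\circ_0x^0$ and $x^0$. The four outer ones are cocartesian by hypothesis. The ends and the principal cell of $\widetilde x$ are therefore $\phi_{a^0,b^1}$-cocartesian, so $\widetilde x$ is cocartesian by induction. Lemma 3.1.4(3) completes the proof. ∎

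**Lemma 3.2.2.** *Let $\lambda$ be an $m$-problem for $\mathrm{Ar}(\phi)$, and let $x^0,x^1$ be cocartesian solutions of its two ends. There is an $(m+1)$-problem $\widehat\lambda$ for $\phi$, whose base is the principal cell of the base of $\lambda$, such that $x\mapsto\widehat x$ identifies the solutions of $\lambda$ with ends $x^0,x^1$ with the solutions of $\widehat\lambda$.*

*Proof.* Let $m=1$. Then $\lambda$ consists of an arrow $a$ of $\mathcal C$ and a square $\bar\tau:\phi(x^1a)\Rightarrow\bar b\,\phi(x^0)$ in $\mathcal D$. A solution with the given ends is a lift $b$ of $\bar b$, running between the targets of $x^0$ and $x^1$, together with a lift $x^1a\Rightarrow bx^0$ of $\bar\tau$. Since $x^0$ is cocartesian, giving $b$ over $\bar b$ is equivalent to giving $bx^0$ over $\bar b\,\phi(x^0)$. So a solution is the same as a lift of $\bar\tau$ with source $x^1a$. This is the problem $\widehat\lambda$.

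For $m\ge2$, regard $\lambda$ as an $(m-1)$-problem for some $\mathrm{Ar}(\phi)_{a,b}$. By Proposition 2.2.3, its solutions with ends $x^0,x^1$ are the solutions of an $(m-1)$-problem for $\mathrm{Ar}(\phi_{a^0,b^1})$ with ends $x^1\circ_0a$ and $b\circ_0x^0$. These ends are cocartesian, and the principal cells correspond. We conclude by induction. ∎

Call a cell $x$ of $\mathcal C_{\langle X\rangle}$ *good* if $\pi x$ and $\widehat x$ are $\phi$-cocartesian.

**Corollary 3.2.3.**

1. *Good cells are $\phi_{\langle X\rangle}$-cocartesian.*
2. *Let $\lambda$ be an $m$-problem for $\phi_{\langle X\rangle}$ and $u$ a cocartesian solution of $\pi\lambda$. Suppose that $\phi$ is an $(m+1)$-fibration, or that the base of $\lambda$ is an identity. Then $\lambda$ has a good solution $x$ with $\pi x\simeq u$ as solutions.*
3. *Let $\phi$ be a $k$-fibration, with $k\ge2$. Then $\phi_{\langle X\rangle}$ is a $(k-1)$-fibration, and $\pi$ and every $g_!$ are maps of $(k-1)$-fibrations. So is the map $F_{\langle X\rangle}$ induced by any map of $k$-fibrations $F:\phi\to\psi$.*

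*Proof.* The functor $\phi_{\langle X\rangle}$ is a pullback of $\mathrm{Ar}(\phi)\to\phi\leftarrow\mathrm{id}_{\mathbb D^0}$, and the ends of a cell $x$ of the slice are $\pi x$ and an identity. So (1) follows from Theorem 3.2.1 and Lemma 3.1.4(3).

For (2), apply Lemma 3.2.2 with $u$ and the identity as ends. In the first case $\widehat\lambda$ has a cocartesian solution by assumption. In the second case its base is an identity, so it is solved by an identity.

By (1) and (2), every problem for $\phi_{\langle X\rangle}$ of dimension less than $k$ has a good, hence cocartesian, solution. The projection $\pi$ sends such a solution to a cocartesian cell. The map $F_{\langle X\rangle}$ sends it to a good cell, and so does $g_!$, by Lemma 2.3.2(2). Now (3) follows from Lemma 3.1.4(2). ∎

The same argument gives the conjugate of the first assertion of [GH1, Theorem 4.2.3]. We do not need it below.

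**Corollary 3.2.4.** *Let $\phi_0\to\phi\leftarrow\phi_1$ be maps of $k$-fibrations, with $k\ge2$. The oriented pullback $\phi_0\times_\phi\mathrm{Ar}(\phi)\times_\phi\phi_1$ is a $(k-1)$-fibration.*

*Proof.* Given a problem of dimension less than $k$, choose cocartesian solutions for $\phi_0$ and $\phi_1$. Their images are $\phi$-cocartesian, so Lemma 3.2.2 completes them to a solution with cocartesian principal cell. This solution is cocartesian by Theorem 3.2.1 and Lemma 3.1.4(3). ∎

### 3.3 Cocartesian oriented simplices

Fix an orientation as in Notation 2.3.1. An *$n$-simplex* of $\mathcal C$ is a functor from $\mathbf\Delta^n$, respectively $(\mathbf\Delta^n)^{\rm co}$. For $n\ge2$ this shape is the cone on the preceding one. So an $n$-simplex $\alpha$ with apex $X$ is the same as an $(n-1)$-simplex $\alpha'$ of $\mathcal C_{\langle X\rangle}$. The following is [GH1, Definitions 4.4.1 and 4.4.2].

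**Definition 3.3.1.** Every $0$-simplex is *cocartesian*. A $1$-simplex is *cocartesian* if it is a cocartesian morphism. For $n\ge2$, an $n$-simplex $\alpha$ with apex $X$ is *cocartesian* if $\pi\alpha'$ is $\phi$-cocartesian and $g_!\alpha'$ is $\phi_{\langle X'\rangle}$-cocartesian for every outer morphism $g$ at $X$.

Taking $g=\mathrm{id}$ shows that $\alpha'$ is then cocartesian.

An *$n$-simplex problem* is a square as in Theorem 1.3.1(2), of the chosen orientation. For $n=1$ it is a $1$-problem. For $n\ge2$ its defining inclusion is the cone on the one in dimension $n-1$. Hence $n$-simplex problems for $\phi$ with apex $X$ are the same as $(n-1)$-simplex problems for $\phi_{\langle X\rangle}$, and their fillers correspond under $\alpha\mapsto\alpha'$.

**Proposition 3.3.2.** *Let $\phi$ be an $n$-fibration, with $1\le n<\infty$. Every $n$-simplex problem for $\phi$ has a cocartesian filler, and every map of $n$-fibrations $F:\phi\to\psi$ preserves cocartesian $n$-simplices.*

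*Proof.* For $n=1$ this is the definition. Let $n\ge2$. By Corollary 3.2.3(3) and induction, $\pi$ and every $g_!$ preserve cocartesian $(n-1)$-simplices. Hence an $n$-simplex $\alpha$ is cocartesian if and only if $\alpha'$ is. The same holds for $\psi$. Both assertions now follow from the inductive hypothesis, applied to $\phi_{\langle X\rangle}$ and $F_{\langle X\rangle}$. ∎

For the converse, fillers of one orientation control whiskering on one side.

**Proposition 3.3.3.** *Let $n\ge1$, and suppose that every $n$-simplex problem for $\phi$ has a cocartesian filler.*

1. *Every $n$-problem for $\phi$ has a hom-cocartesian solution.*
2. *The hom-cocartesian $n$-cells are closed under outer whiskering.*
3. *Let $F:\phi\to\psi$ be any map. Suppose that every $n$-simplex problem for $\phi$ has a cocartesian filler whose image under $F$ is cocartesian. Then $F$ preserves hom-cocartesian $n$-cells.*

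*Proof.* We use induction on $n$. For $n=1$, (1) is the hypothesis, (2) is vacuous, and (3) is Lemma 3.1.4(2).

Let $n\ge2$ and $X\in\mathcal C$. By Definition 3.3.1, every $(n-1)$-simplex problem for $\phi_{\langle X\rangle}$ has a cocartesian filler whose images under $\pi$ and all $g_!$ are cocartesian. By induction, $\phi_{\langle X\rangle}$ satisfies (1)–(3) in dimension $n-1$, and $\pi$ and all $g_!$ preserve hom-cocartesian $(n-1)$-cells.

We transfer this information to the fibers $\iota:\mathcal C_{\langle A,X\rangle}\to\mathcal C_{\langle X\rangle}$. Every $n$-cell $y$ of $\mathcal C$ is an $(n-1)$-cell of such a fiber, and likewise for problems. Since $\pi\iota y$ is an identity, Lemma 3.1.4(3) gives, for any functor $\phi$,

$$\iota y\text{ hom-cocartesian}\ \Longrightarrow\ y\text{ hom-cocartesian}.\tag{3.2}$$

We claim that every $(n-1)$-problem $\lambda$ for $\phi_{\langle A,X\rangle}$ has a solution $y$ with $\iota y$ hom-cocartesian. Choose a hom-cocartesian solution $x$ of $\iota\lambda$. Then $\pi x$ and the identity are both hom-cocartesian solutions of the constant problem $\pi\iota\lambda$. By Lemma 3.1.4(2), there is an isomorphism $u$ over an identity such that $u\circ_{n-2}\pi x$ is the identity solution.

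Consider the problem for $\phi_{\langle X\rangle}$ whose source is the target of $x$ and whose base is an identity. By Corollary 3.2.3(1) and (2), it has a cocartesian solution $v$ with $\pi v\simeq u$. Then $v\circ_{n-2}x$ is a hom-cocartesian solution of $\iota\lambda$, and $\pi$ sends it to the identity solution. It is therefore of the form $\iota y$ for a solution $y$ of $\lambda$. This proves the claim.

The claim and (3.2) give (1). Together with Lemma 3.1.4(2), they also show that $\iota$ preserves hom-cocartesian $(n-1)$-cells. So (3.2) is an equivalence for the given $\phi$.

For (2), let $y$ be a hom-cocartesian $n$-cell. Its outer whiskering by a $1$-cell $g$ is sent by $\iota$ to $g_!\iota y$, by Lemma 2.3.2. Its outer whiskering by a $j$-cell with $j\ge2$ takes place inside $\mathcal C_{\langle A,X\rangle}$, and is sent by $\iota$ to an outer whiskering of $\iota y$ by a $(j-1)$-cell. In both cases the image is hom-cocartesian, and (3.2) applies.

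For (3), note that $(F\alpha)'\simeq F_{\langle X\rangle}\alpha'$. So $F_{\langle X\rangle}$ satisfies the hypothesis of (3) in dimension $n-1$. If $y$ is hom-cocartesian, then so is $\iota y$, and hence so is $F_{\langle X\rangle}\iota y\simeq\iota Fy$. By (3.2) for $\psi$, the cell $Fy$ is hom-cocartesian. ∎

**Theorem 3.3.4.** *Let $1\le k\le\infty$. Conditions (1), (2) and (3) of Theorem 1.3.1 are equivalent. A map between $k$-fibrations is a map of $k$-fibrations if and only if it preserves cocartesian simplices of dimension at most $k$, of both orientations or, equivalently, of either one.*

*Proof.* $(1)\Rightarrow(2)$ is Proposition 3.3.2, for each orientation.

$(2)\Rightarrow(1)$. Let $1\le n\le k$. By Proposition 3.3.3, every $n$-problem has a hom-cocartesian solution. The hom-cocartesian $n$-cells are closed under postwhiskering by the oriented case of that proposition, and under prewhiskering by the antioriented case. By Remark 3.1.2 they are cocartesian.

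$(1)\Rightarrow(3)$. An $m$-problem for $\phi_{X,Y}$ with $m<k$ is an $(m+1)$-problem for $\phi$, so it has a $\phi$-cocartesian solution. By Definition 3.1.1, this solution is $\phi_{X,Y}$-cocartesian and its image under every whiskering map $\phi_{X,Y}\to\phi_{X',Y'}$ is cocartesian. By Lemma 3.1.4(2), these maps are maps of $(k-1)$-fibrations.

$(3)\Rightarrow(1)$. The $1$-problems have cocartesian solutions by assumption. For $2\le n\le k$, an $n$-problem for $\phi$ is an $(n-1)$-problem for some $\phi_{X,Y}$, and has a $\phi_{X,Y}$-cocartesian solution. All two-sided whiskerings of this solution by $1$-cells are cocartesian by assumption, so it is $\phi$-cocartesian.

Finally, let $F:\phi\to\psi$ be a map between $k$-fibrations. If it is a map of $k$-fibrations, it preserves cocartesian simplices of dimension at most $k$, of both orientations, by Proposition 3.3.2. Conversely, suppose that it preserves those of one orientation. By Proposition 3.3.2, the hypotheses of Proposition 3.3.3(3) hold for every $n\le k$. So $F$ preserves hom-cocartesian $n$-cells for $n\le k$. For the $k$-fibrations $\phi$ and $\psi$, these are exactly the cocartesian $n$-cells. ∎
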